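# Planar covers of $K_{1,2,2,2}$ have at least 24 sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negami's planar cover conjecture is equivalent to the statement that $K_{1,2,2,2}$ has no finite planar cover. We prove that any such cover has fold number at least 24; the previous bound was 14. We also prove that at least six lifts of the apex have a closed neighbourhood that does not induce a wheel; previously one such lift was known to exist. The proofs use discharging and need no computer.

## 1. Introduction

All graphs are finite and simple. A graph $G$ is an *$n$-fold cover* of a connected graph $K$ if there is an $n$-to-one map from $V(G)$ onto $V(K)$ that is bijective on each neighbourhood. Negami [8] conjectured that a connected graph has a planar cover if and only if it embeds in the projective plane. By work of Archdeacon, Fellows, Hliněný and Negami, this is equivalent to $K_{1,2,2,2}$ having no planar cover. See [6] for a survey and [7] for recent work.

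The graph $K_{1,2,2,2}$ is the octahedron $O$ together with an apex joined to all six vertices. We call a lift of the apex a *hub*. The best previous results of the kind considered here are due to Annor, Nikolayevsky and Payne:

- Every planar cover of $K_{1,2,2,2}$ has fold number at least 14 [1].
- Every such cover has a hub whose closed neighbourhood does not induce the wheel $W_7$ [2].

They also show in [2] that a minimal planar cover is 4-connected. We improve both of the listed results.

**Theorem 1.** *Every planar cover of $K_{1,2,2,2}$ has fold number at least 24.*

**Theorem 2.** *Every planar cover of $K_{1,2,2,2}$ has at least six hubs whose closed neighbourhoods do not induce $W_7$.*

These theorems do not settle Negami's conjecture.

Discharging was applied to planar covers by Hliněný [4, 5], and passing to an innermost component is a standard device in the subject [6]. The proof of the wheel theorem in [2] contracts each hub with its neighbours. We instead delete the hubs and count sign changes along the faces of the remaining cover of $O$.

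## 2. The octahedral part of a cover

Write the vertices of $O$ as $x,\bar x,y,\bar y,z,\bar z$. The three nonadjacent pairs are the *axes*. The *label* of a vertex of a cover is its image in $O$. Label patterns are given up to automorphisms of $O$ and reversal.

### 2.1 Owners

Let $G$ be a planar $n$-fold cover of $K_{1,2,2,2}$, embedded in the sphere. We may assume that $G$ is connected. Let $G_0$ be obtained by deleting the hubs.

Each component $H$ of $G_0$ covers $O$. Any two edges at a vertex of $O$ lie on a common cycle, so the same holds in $H$. Hence $H$ is 2-connected and its faces are bounded by cycles. Since $H$ is 4-regular, $|F(H)|=|V(H)|+2$.

If $G_0$ is connected, take $H=G_0$. Otherwise there are two components each of which has all the other components inside one of its faces. This holds because the incidence graph of the components and faces of $G_0$ is a tree. Let $H$ be either of these two components, and call that face *exceptional*. From now on, faces are faces of $H$.

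Each vertex $v$ of $H$ has one edge to a hub. The face containing this edge *owns* $v$. A non-exceptional face is *special* if it contains $k\ge1$ hubs, and *ordinary* otherwise. **A special face owns exactly $k$ vertices of each label.** An ordinary face owns no vertex.

**Proposition 3.** *The faces of $H$ can be given weights $w(f)$, with sum at most $6|F(H)|-12$, such that:*

- *$w(f)\ge6$ if $f$ is ordinary;*
- *$w(f)\ge0$ if $f$ is exceptional;*
- *$w(f)\ge 11/2$ if $f$ is special with $k=1$;*
- *$w(f)\ge5$ if $f$ is special with $k\ge2$.*

*Proof of Theorem 1 from Proposition 3.* The sum of $6-w(f)$ over the special faces is at least 12 if $G_0$ is connected. Otherwise it is at least 6 for each of the two choices of $H$, whose special faces are disjoint. Since $6-w(f)\le k/2$ for each special face, $12\le n/2$. ∎

### 2.2 Corners and signs

A *corner* is an incidence of a vertex with a face. It is *straight* if the two neighbouring vertices on the face have labels on the same axis, and *bent* otherwise.

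A vertex has either no straight corner or exactly two, which are opposite. In the first case the vertex and its corners are *plain*. In the second case the vertex and its two bent corners are *twisted*. Thus every corner is plain, twisted or straight, and opposite corners have the same type.

Let $uv$ be an edge of a face $f$. Rotate about $v$, starting from $vu$ and moving into $f$, and record the first label on the axis containing neither $u$ nor $v$. This label and those of $u$ and $v$ form the *state* at this end of the edge. A state has one entry on each axis. The edge is *regular* if its two ends have the same state, and *singular* otherwise. Replacing $f$ by the other face at $uv$ reverses both recorded labels, so this notion depends only on the edge.

The definitions give the following rules for walking along a face.

- The state is unchanged at a bent corner and along a regular edge.
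- At a straight corner, the two entries off the axis of its vertex change sign.
- Along a singular edge, the entry on the third axis changes sign.
- The axes of successive vertices run cyclically, and the direction reverses exactly at straight corners.

Let $S$ and $D$ be the numbers of straight corners and singular edges of a face. By these rules, both are even. On a special face all six labels occur, so each entry changes sign at least twice. Hence
$$2S+D\ge6. \tag{1}$$

### 2.3 Small and large faces

An ordinary face of length at most 5 projects to a cycle of $O$. It is therefore one of the following, and we reserve these names for ordinary faces.

| Name | Labels | Corners | Singular edges |
|---|---|---|---|
| triangle | $x,y,z$ | all bent | none |
| square | $x,y,\bar x,\bar y$ | all straight | an even number |
| rhombus | $x,y,\bar x,z$ | alternately bent and straight | exactly one at each straight corner |
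| pentagon | $x,y,z,\bar x,\bar y$ | three consecutive bent, two straight | include both edges between bent corners |

A *kite* is a rhombus whose two singular edges meet. Their common vertex is its *tip*.

Triangles, squares and rhombi are *small*. All other faces are *large*, including every face that owns a vertex. We use the following fact repeatedly.

**(L)** A face with bent corners at both ends of an edge is a triangle or is large. If the edge is singular, the face is large.

In particular, if the tip of a kite is plain, then both faces across the singular edges of the kite are large.

A vertex is *private* if it lies on only one large face, and *shared* otherwise. A *bridge* is an edge between two large faces. Relative to a large face $f$ we use the following terms.

- An edge is *light* if the face across it is a triangle, and *heavy* otherwise.
- A corner is *light* if both its edges are light, and *heavy* otherwise.
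- An *ear* is a shared plain corner with no bridge. The face opposite to it is large.
- A vertex is *unowned* if $f$ does not own it. Such a vertex is shared.

Singular edges are heavy, and so are both edges at a twisted corner.

## 3. The weights

### 3.1 Initial weights

The weight of a face is the sum of the weights of its corners.

A corner of a triangle has weight 2. Consider a corner of a square or rhombus with $\ell$ of its two edges on large faces. It has weight $2-\ell/2$ if it is bent, and $1+\ell/2$ if it is straight.

A corner of a large face with $\eta$ heavy edges has weight $\eta/2+\beta$, where
$$
\beta=\begin{cases}
1&\text{at a straight corner},\\
1-\tfrac12(\text{number of bridges at the corner})&\text{at a shared plain corner},\\
0&\text{otherwise}.
\end{cases}
$$
Thus each heavy edge is worth 1 to the face, one *half* at each end. In addition, at a plain vertex on at least three large faces, each bridge carries a *spare* of $1/2$.

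The weights and spares at each vertex sum to 6, as the following descriptions show.

- At a twisted vertex, start with 1 at each straight corner and 2 at each twisted corner. Across each edge that lies on a large face and on no triangle, move $1/2$ from the twisted corner to the straight one.
- At a plain vertex, start with 2 at each small corner. Start with 0 or 1 at each large corner, according as the vertex is private or shared. With $1,2,3,4$ large faces the sum is $6,6,5,4$, and the spares supply the difference. Then move $1/2$ across each edge from a square or rhombus to a large face.

So the total is $6|V(H)|=6|F(H)|-12$.

### 3.2 Transfer rules

**R1 (pentagons).** Write a pentagon as $b\,a\,c\,a'\,b'$, with $b$ and $b'$ straight. Suppose that $bb'$ and $ba$ are light and $ac$ is a bridge.

- If $c$ is plain and lies on at least three large faces, the pentagon takes the spare of $ac$ at $c$.
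- If $c$ is twisted and $a$ lies on exactly two large faces, the pentagon takes $1/2$ from the other large corner at $a$.

The same applies with $a',b'$ in place of $a,b$. No spare is claimed twice, since $a$ would then lie on two pentagons and two triangles and have no owner.

Every remaining spare at a vertex on exactly three large faces goes to the corner on its bridge that has no second bridge.

**R2 (squares).** By (L), each edge of a square lies on a triangle or a large face. A square is *poor* if at least three of its edges lie on triangles. All four of its edges are then regular.

Suppose both edges of a poor square at a vertex $b$ lie on triangles. The opposite corner belongs to the owner $f$ of $b$. It is straight and light, and we call it *thin*. Each thin corner pays $1/2$ to its square.

Let $bua$ be one of these two triangles, with $u$ on the square, and let $g$ be the face across $ua$. Then $g$ is opposite to the square at $u$ and opposite to $f$ at $a$. Suppose $g$ is a square, or a kite whose edges at $a$ are both regular. Then the owner of $u$, which is the fourth face at $u$, pays a *refund* of $1/2$ to the thin corner.

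A thin corner without a refund is *needy*.

**(N)** Each neighbour of a needy corner along its face is of one of two kinds:

- a straight corner that is not thin;
- a shared plain corner with at most one bridge, whose opposite face is not a triangle.

Moreover, every thin corner has a neighbour whose opposite face is large.

Indeed, without a refund, $g$ is either large or a rhombus with a singular edge at $a$. In the latter case (L) gives a second large face at $a$. For the last assertion, choose $u$ so that it also lies on two triangles. Then $g$ owns $u$.

A needy corner is *bad* if both its neighbours are straight.

**R3 (twisted corners).** Suppose a special face has an unowned twisted corner whose two edges are singular and lie on rhombi. It takes $1/2$ from the opposite corner, which belongs to the owner. The two edges of the paying corner are regular and lie on these rhombi.

**R4 (runs).** A *run* of a special face $f$ is a path $v_1\dots v_r$ of private light plain corners such that:

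- its outer neighbours $v_0$ and $v_{r+1}$ are straight corners or light ears;
- $r=2$, or $r$ is a positive multiple of 3.

Let $t_i$ be the third vertex of the triangle across $v_iv_{i+1}$. For $1\le i\le r$, the face $g_i$ opposite to $f$ at $v_i$ is small, and its edges at $v_i$ are regular. So it is a triangle or a kite. Since $g_i$ and $g_{i+1}$ are opposite at $t_i$, all the $g_i$ are of the same kind.

- *Triangle case.* The vertices $t_1,\dots,t_{r-1}$ each lie on three triangles and are private. Their owner $f'$ contains the path $t_0\dots t_r$, with light edges and plain corners. The edges of $f'$ just before $t_0$ and just after $t_r$ are heavy, because the faces across them are those opposite to $f$ at $v_0$ and $v_{r+1}$. We call these two edges *partners*.
- *Kite case.* The owner of $t_1$ has a twisted corner there. Its two edges are singular and lead to the tips of $g_1$ and $g_2$.

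If $v_0$ is light and unowned, then $f$ takes $1/2$. In the triangle case it takes this from $f'$ at $t_0$, where $f'$ has a bridge to the owner of $v_0$. In the kite case it takes this from the owner of $t_1$.

The same applies at the other end of the run. When $r=2$, however, only one eligible end is used.

**R5 (one octagon).** Suppose a special face $f$ has boundary
$$v_0\,v_1\,v_2\,v_3\,v_4\,p'\,q\,p\qquad\text{with labels}\qquad x,y,z,x,y,\bar x,\bar z,\bar y.$$
Suppose its only heavy edges are $pq$ and $qp'$, and that $p,p',v_1,v_3$ are private. Then $k=1$, so $v_0$ and $v_4$ are unowned.

Let $h$ be the owner of $v_0$, and define $t_i$ and $g_1$ as in R4. One of the following holds.

- **(a)** $g_1$ is a kite. Then the corner of $h$ at $t_0$ is straight and heavy.
- **(b)** $g_1$ is a triangle, and the face across $t_0t_1$ is not a triangle. That face is large by (L). It is not a pentagon, since $t_0t_1$ is regular. The corner of $h$ at $t_0$ is plain and has a bridge to that face.
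- **(c)** $g_1$ and the face across $t_0t_1$ are both triangles. Then $t_1$ is private to the face opposite to $f$ at $v_2$.

In cases (a) and (b), $f$ takes $1/4$ from the corner of $h$ at $v_0$, which we call *taxed*. In case (c), $f$ takes $1/4$ from the corner opposite to it at $v_2$. The symmetric rule applies at $v_4$, so $f$ receives $1/2$ in total.

We need two properties of the paying corners.

**(E)** A corner that pays under (c) is a light unowned ear. Each of its neighbours is either heavy, or a private plain corner followed by a shared vertex.

It is unowned because $v_2$ is the only vertex of $f$ labelled $z$. The two alternatives for a neighbour correspond to cases (a) or (b), and to case (c), at the relevant end.

**(T)** A taxed corner is light, straight and not thin, and both its neighbours are heavy. If a neighbour is plain and has a pentagon across its heavy edge, then the edge $bb'$ of that pentagon is heavy.

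We have checked this for the neighbour $t_0$. The other neighbour is the third vertex $u$ of the triangle across $v_0p$. Since $p$ is private, $pq$ lies on a rhombus $pqms$. The face opposite to $f$ at $p$ is small and contains the path $u\,p\,s$.

If that face is a rhombus, its other edge at $u$ is singular, so the corner of $h$ at $u$ is straight and heavy. If it is a triangle, let $g'$ be the face across $us$. Then $g'$ is straight at $s$ and lies across the next edge of $h$, so $u$ is heavy. In this case $sp$ is regular, so $sm$ is singular. Hence the other edge of $g'$ at $s$ does not lie on a triangle. This proves (T).

### 3.3 Bookkeeping

We debit the payments of a large face as follows.

- A refund is debited to the half at $u$ of the edge on the poor square.
- An R3 payment is split between the two halves at the paying corner.
- Payments under R1, the triangle case of R4, and R5(c) are debited to $\beta$ at the paying corner.
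- A payment in the kite case of R4 is debited to $\beta$ at a plain tip, if there is one. Otherwise both tips are straight corners of the payer. We then call the two-edge path between them a *kite side*, and leave the payment undebited.
- A tax of type (b) may be debited to $\beta$ at $t_0$.
- The payment of a needy corner may be debited to $\beta$ at a plain neighbour of our choice.

Singular edges are never debited.

**Lemma 4.** *No $\beta$ becomes negative. An ear that pays under R5(c) is not adjacent to a light straight corner, and it keeps at least $1/2$.*

*Proof.* The second assertion follows from (E). An ear has $\beta=1$ and is debited at most $1/2$ for each of its two edges. A corner with two bridges is never debited.

A plain corner with one bridge has $\beta=1/2$. If its other edge is heavy, it can be debited only under R1 or as a tip. These require the opposite face to be a triangle and to be large, respectively. If its other edge is light, the possible debits are listed below, and they exclude one another.

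| Debit | Opposite face | Face across the bridge | Light edge leads to |
|---|---|---|---|
| R1 | triangle | pentagon | any corner |
| R4 | triangle | not a pentagon | a plain corner |
| tax | triangle | not a pentagon | a straight corner |
| needy corner | not a triangle | any large face | a straight corner |

∎

### 3.4 Faces that are not special

The exceptional face ends with nonnegative weight. This follows from Lemma 4, since its undebited payments are covered by its straight corners and singular edges.

Triangles and rhombi have weight 6. A square starts with 4 plus the number of its edges on large faces, so it ends with at least 6.

An ordinary large face pays only under R1, since all other payers own a vertex. All its vertices are shared, so each of its corners starts with weight at least 1. An R1 payment is offset by the half of the bridge at its other end, where this face is straight. Hence an ordinary face of length at least 6 ends with weight at least 6.

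For a pentagon, we find weight 3 associated with the path $b\,a\,c$, and symmetrically with $b'\,a'\,c$. The term $\beta(b)$ and the edge $ac$ give 2.

If $ba$ is heavy, it gives the third unit. This is the only case in which $\beta(a)$ can be debited. If $ba$ is light and $ac$ is not a bridge, then $\beta(a)=1$. Otherwise $\beta(a)=1/2$, and the last $1/2$ comes from:

- half of $bb'$, if that edge is heavy;
- $\beta(c)$, if $c$ is plain and on exactly two large faces, in which case $a'c$ is not a bridge and this is used only once;
- R1, including its rule for remaining spares, in every other case.

## 4. Special faces

Fix a special face $f$. When $k=1$, we often use the fact that of two vertices with the same label, at least one is unowned.

A *side* is a boundary path between consecutive straight corners. It is *heavy* if it contains a heavy edge, and *light* otherwise. Its *value* is the worth of its heavy edges, plus $\beta$ at its bent corners, plus the spares and the receipts under R3–R5 that belong to it, minus the debits.

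If all optional debits are made, then for $S>0$
$$w(f)\ge S+\sum_{\text{sides }\sigma}\operatorname{val}(\sigma)-\Lambda. \tag{2}$$
Here $\Lambda$ counts $1/2$ for each kite side, $1/2$ for each bad corner, and $1/4$ for each tax of type (a).

**Lemma 5.**

1. *Let $P$ be a maximal path of regular heavy edges within a side, with an end that is not twisted. Then the edges of $P$ are worth at least 1, and at least $3/2$ if there are two or more.*
2. *A heavy side without singular edges has value at least 1. Its value is at least $3/2$ if its length is at least 4.*

*Proof.* (1) The edge $e$ at the given end does not lie on a square. If $P=e$, no debit applies to it.

Otherwise let $e'$ be the next edge, meeting $e$ at $v$. No refund is paid at $v$, since that would require $e$ to be singular or to lie on a square. If R3 does not apply at $v$, then $e$ and the half of $e'$ at $v$ give $3/2$. If it does, then $e$ and $e'$ lie on rhombi. Their other ends are then not twisted, and together they are worth $3/2$.

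(2) By (1), it remains to treat a side of length at least 4 with exactly one heavy edge. This edge is a bridge by (L). One of its ends is plain and has a light edge leading to a bent corner. There $\beta=1/2$ is not debited: R1 needs a singular edge, R4 needs a partner, and the other debits need a straight neighbour. ∎

Call a side *full* if its labels read $x,y,z,x,y,\dots,x,y$ and it contains $k$ owned vertices labelled $z$.

**Lemma 6.** *A light full side has value at least half the number of its light ends, even if it pays for its needy ends.*

*Proof.* The side contains at least $k+1$ vertices of each of the labels $x$ and $y$. So it contains an unowned vertex of each of these labels.

If it has no ear, its interior is a run and both ends are unowned. Then R4 gives the claim.

Each ear keeps at least $1/2$, so two ears suffice. Suppose there is exactly one. A needy end, labelled $x$ say, would force an ear labelled $y$ next to it and an unowned inner vertex labelled $x$. So neither end is needy.

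It remains to exclude that both ends are light and the ear pays under R5(c). By (E), the side would then have length 4, and its only vertex labelled $z$ would be unowned. This contradicts fullness. ∎

By (1) and parity, either $S+D\ge6$, or $(S,D)=(4,0)$, or $(S,D)=(2,2)$.

### Case I: $S+D\ge6$

We have $w(f)\ge S+D-\Lambda$, and $\Lambda=0$ if $S=0$.

Split the cost of a bad corner between its two edges, and place a tax of type (a) on the edge $v_0t_0$. These edges are light sides of length 1. None is used twice, because its other end is neither bad nor taxed, by (N) and (T). There are at most $D/2$ kite sides. Hence $\Lambda\le S/4+D/8$, which settles every case with $S+D\ge8$.

We also record the following fact.

**(∗)** If $S=4$, bad corners and taxes of type (a) cost at most $1/2$ in total.

Indeed, two bad corners would force length 4. A bad corner together with such a tax would make $t_0$ light. Different taxes of type (a) involve disjoint pairs $v_0,t_0$.

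Three cases remain.

**$(S,D)=(2,4)$.** At most one side has length at most 2, so $\Lambda\le1/2$.

**$(S,D)=(4,2)$.** If there is no kite side, use (∗). If there is one, the sign changes at its two ends and along its two edges cancel. So the other two straight corners have the same axis and are not adjacent. There is then no bad corner.

If either of those two corners is taxed, the side between them is heavy by (T). Its value of at least 1 covers the taxes. Thus $w(f)\ge11/2$.

**$(S,D)=(6,0)$.** If some side is heavy, then $w(f)\ge7-5/4$. Otherwise there are no taxes. A maximal sequence of $m$ consecutive straight corners contains at most $(m-1)/2$ bad ones. So there are at most two bad corners, and $w(f)\ge5$.

Suppose there are two bad corners and $k=1$. Let $u_1,\dots,u_m$ be a maximal sequence of straight corners containing a bad one. If $m=6$, only one label of the third axis occurs on $f$, which is impossible. Hence $m=3$ or $m=5$.

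The vertices $u_0$ and $u_4$ have the same label, and if $m=5$ then $u_4$ is bad and hence owned. In either case there is an ear adjacent to a light straight corner that is not needy. This ear keeps at least $1/2$, so $w(f)\ge11/2$.

### Case II: $(S,D)=(4,0)$

We must show that the values minus $\Lambda$ total at least $3/2$ if $k=1$, and at least 1 if $k\ge2$. Two heavy sides suffice, by Lemma 5 and (∗). So assume that at most one side is heavy. By (T) there are then no taxes.

The sign changes cancel, so each axis occurs an even number of times among the straight corners. Their axes are not all equal, since every entry changes sign. This leaves three patterns.

**Pattern A.** The straight corners are $x,y,\bar x,\bar y$, and all side lengths are $2\pmod3$. The first side reads $x,z,y,\dots,z,y$.

Write the lengths as $3m_i+2$ and put $M=\sum m_i$. The $z$-axis occurs $M+4$ times, and the other two axes occur $2M+4\ge4k$ times in total. So at least two bent corners are unowned.

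There are no bad corners. Debit each needy corner to a heavy side if possible. Every other needy corner joins two ears on light sides. These connections form paths or a 4-cycle on the ears. A component with at least two ears keeps at least $3/2$. An isolated ear keeps at least $1/2$, and keeps 1 if it is adjacent to a light straight corner. So the total is at least 1.

If $k=1$, at least two of the four second vertices of the sides are unowned. With a heavy side the total is at least $1+1/2$. Without one it is at least $3/2$.

**Pattern B.** The straight corners are $x,y,\bar x,\bar y$, and all side lengths are $1\pmod3$. The label $z$ occurs only on the first and third sides, and $\bar z$ only on the other two. So a side opposite to a side of length 1 is full.

Write the lengths as $3m_i+1$ and put $M=\sum m_i$. The $z$-axis occurs $M\ge2k$ times, and the other axes occur $2M+4$ times. So at least four vertices are unowned.

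Suppose there is a bad corner. The two sides not incident with it are full. If both are light, they give 2. If one is heavy, they give $3/2+1/2$, by Lemmas 5 and 6. Subtracting $\Lambda=1/2$ leaves enough.

Now suppose $\Lambda=0$. If $k=1$, there are two full sides. They give 2 if all sides are light. Otherwise the heavy side gives 1 and a light full side gives at least $1/2$.

If $k\ge2$, a heavy side or a full side suffices. So assume all sides are light and have length at least 4. Each ear keeps at least $1/2$, so two ears suffice. If there is at most one ear, at least three straight corners are unowned, and R4 gives at least 1.

**Pattern C.** The straight corners are $x,y,y,x$. The side lengths are $2,0,1,0\pmod3$, in this order. The first and third sides use only $x,y,z$. The second and fourth read
$$y,\bar z,\bar x,y,\dots,y\qquad\text{and}\qquad x,\bar y,\bar z,x,\dots,x.$$

The second side contains every $\bar x$. So it contains at least $k$ vertices labelled $\bar z$ and at least $k+1$ labelled $y$. The fourth side is similar. Thus there are an unowned $x$, an unowned $y$, and at least $k$ unowned vertices labelled $\bar z$.

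There are no bad corners. Debit needy corners to the first and third sides when possible. The only exception is a third side of length 1, and then the debit falls on a vertex labelled $\bar x$ or $\bar y$. So on a light second or fourth side, each ear keeps at least $1/2$. An ear labelled $\bar z$ next to a light straight corner keeps 1. This settles $k\ge2$.

Let $k=1$. One of the two vertices labelled $\bar z$ next to the ends of the first side is unowned, say the one on the second side. If the first or third side is heavy, we get $1+1/2$.

Otherwise the second side has value at least 1. The fourth side is heavy, or has an ear, or has as its interior a run with $r=2$. In the last case its ends are light and have the same label, so R4 applies. In each case it gives at least $1/2$.

### Case III: $(S,D)=(2,2)$

Each entry of the state changes sign exactly twice, and a vertex on its axis must occur between the two changes. Hence the straight corners are not adjacent, and no singular edge has a straight end. Consequently $\Lambda=0$, and $f$ pays nothing under R1.

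#### IIIa. The singular edges lie on different sides

A side with a further heavy edge has value at least 2 after all debits, by Lemma 5. Otherwise its singular edge is a bridge between two plain corners, by (L), and we call it *lone*. A lone bridge and the two terms $\beta$ at its ends give 2. No R4 debit falls on them, since there is no partner.

Thus $w(f)\ge6$, apart from those payments of the two straight corners that can be debited only to the ends of lone bridges. Two taxes cost only $1/2$. So suppose a needy corner causes such a loss.

By (N), it has a neighbour $c$ whose opposite face is large, and $c$ must be an end of a lone bridge $ca$. Exactly three large faces meet at $c$. So $f$ receives the spare of $ca$ at $c$, which cancels the loss, unless a pentagon takes it under R1.

Suppose a pentagon takes it. Let $e$ be the neighbour, on this side, of the other straight corner of $f$.

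- If $e\ne a$, then $e$ is light. So that straight corner is not taxed, and if it is needy then the ear $e$ pays for it.
- If $e=a$, the face opposite to $f$ at $e$ is a triangle, and the edge $bb'$ of the pentagon is light. By (N) and (T), that straight corner is neither needy nor taxed.

The total loss is at most $1/2$, so $w(f)\ge11/2$.

#### IIIb. Both singular edges lie on one side

Call this side $\sigma$ and the other side $\tau$. Debit all needy corners to $\tau$. By (T), taxes occur only if $\tau$ is heavy. After taxes, we need total value at least $7/2$ if $k=1$, and at least 3 if $k\ge2$.

Let the singular edges be $pq$ and $q'p'$, in this order. Let $d\ge1$ be the distance from $p$ to $q'$ along $\sigma$. The *tail* of $p$ consists of the vertices strictly between $p$ and the end of $\sigma$ beyond $p$. The tail of $p'$ is defined in the same way.

Let $p$, $q$ and the next vertex have labels $C,A,B$. The sign rules give four possibilities.

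- **(i)** $d\equiv0\pmod3$. Both ends of $\tau$ have label $\bar B$, and its length is a multiple of 3.
- **(ii)** $d\equiv2\pmod3$. The vertices $p$ and $p'$ have the same label.
- **(iii)** $d\equiv1\pmod3$, and the straight corners beyond $p$ and $p'$ have labels $\bar B$ and $\bar C$. Then $\tau$ contains every $\bar A$ and is full.
- **(iv)** $d\equiv1\pmod3$, and those straight corners have labels $C$ and $B$.

In (iii) and (iv), the labels beyond $p$ read $\bar B,A,C,\dots$, and those beyond $p'$ read $\bar C,A,B,\dots$. In (iv) the tails contain every $\bar B$ and every $\bar C$. So each tail contains at least $k$ vertices labelled $A$, and ends with one.

Let $o(p)$ be the part of $\operatorname{val}(\sigma)$ that comes from $\beta(p)$ and from everything beyond $p$, before taxes. If an edge of $\sigma$ beyond $p$ is heavy, then $o(p)\ge1$ by Lemma 5. Otherwise $p$ is plain, and the following contributions to $o(p)$ remain after debits:

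- at least $1/2$ from $p$, if it is shared;
- at least $1/2$ from each ear in the tail, and 1 if that ear is adjacent to a light straight corner.

In particular, if $o(p)<1/2$, then $p$ and its tail are private. The edge $pq$ then lies on a rhombus that is not a kite with tip $p$, and $q$ is twisted. The same statements hold for $p'$.

**Suppose $d\ge2$.** If $o(p)<1/2$, the next edge at $q$ is heavy and its half at $q$ is undebited. The same holds at $q'$. Adding the two singular edges gives $\operatorname{val}(\sigma)\ge3$ before taxes. The bound improves to $7/2$ if $o(p)\ge1$ or $o(p')\ge1$.

If $\tau$ is heavy, it adds at least 1 while taxes cost at most $1/2$. We may therefore assume that $\tau$ is light, $k=1$, and $o(p),o(p')<1$. Both ends of $\tau$ are then light.

- In (i), either $\tau$ has an ear or its interior is a run with $r=2$. In both cases it gives at least $1/2$.
- In (ii), we may assume $p$ is unowned. Since $o(p)<1$, the edge $pq$ is a bridge, and $o(p)\ge1/2$. We find a further $1/2$. If the next edge at $q$ is heavy, its half at $q$ is undebited. Otherwise $\beta(q)=1/2$ is available unless it is debited under R4. In that event the partner of $pq$ is $r+1\not\equiv2\pmod3$ edges further on, so it is a regular edge before $q'p'$. Its half at the plain vertex $t_r$ is undebited and has not been counted.
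- In (iii), Lemma 6 gives $\operatorname{val}(\tau)\ge1$.
- In (iv), the last vertex of one tail is unowned. This contradicts $o(p),o(p')<1$.

**Suppose $d=1$ and (iii) holds.** The singular edges give 2. If $\tau$ is heavy, it gives $3/2$ by Lemma 5. So let $\tau$ be light.

Each heavy end of $\tau$ contributes at least 1 through $o(p)$ or $o(p')$. Together with Lemma 6, this suffices if there is a heavy end. Otherwise $\operatorname{val}(\tau)\ge1$, and we are done unless $k=1$ and $o(p),o(p')<1/2$.

In that case $p$, $p'$ and their tails are private. The tails are empty, since otherwise a private label would be repeated. By (N), neither straight corner is needy.

Three ears on $\tau$ give $3/2$. So do exactly two, because by (E) they can both pay under R5(c) only if $\tau$ has length 6. If there is at most one ear, then $\tau$ has length 4. If the ear is adjacent to an end of $\tau$, it keeps 1, and the other two inner vertices form a run that receives $1/2$. In the remaining cases R5 applies and adds $1/2$.

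**Suppose $d=1$ and (iv) holds.** The tails contain at least $k$ unowned vertices labelled $A$. So the heavy edges and light ears beyond $p$ and $p'$ give at least $\min(1,k/2)$, even after taxes. This suffices if $k\ge2$ or $\tau$ is heavy.

Let $k=1$ and let $\tau$ be light. The last vertex of one tail is unowned, say the last vertex $v$ of the tail of $p'$. Then $o(p')\ge1$, so we may assume $o(p)<1/2$. The owned vertex labelled $A$ then lies in the tail of $p$. In particular, $q$ is twisted and unowned.

If $qp'$ lies on a rhombus, R3 supplies the missing $1/2$. Otherwise $qp'$ is a bridge whenever $p'$ is plain. We show that $o(p')\ge3/2$ by considering the heavy edges of $\sigma$ beyond $p'$.

- If there are two or more, Lemma 5 applies.
- If there are none, $\beta(p')=1/2$ and the ear $v$ keeps 1.
- If there is one and it avoids $v$, that edge and the ear $v$ give 2.
- If there is one and it contains $v$, then it is a bridge worth 1, and $\beta(p')=1/2$. Suppose $\beta(p')$ is debited under R4. Then $r=2$, since otherwise the second vertex of this tail, labelled $A$, would be private. Only one end of such a run is used, so $\beta(t_2)=1/2$ is undebited.

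This completes the proof of Proposition 3, and hence of Theorem 1. ∎

## 5. Proof of Theorem 2

We use a lemma of Archdeacon [3], also stated in [2]. Let $C$ be a chordless cycle of a graph $K$ such that $K-V(C)$ is connected. Then in a connected plane cover of $K$, every cycle that projects bijectively onto $C$ bounds a face.

The lemma applies to every 3-cycle of $K_{1,2,2,2}$. So if the closed neighbourhood of a hub induces a wheel, that hub lies in a hexagonal face of $G_0$. It therefore suffices to find six special faces of length at least 7.

**The weights.** Use the initial weights, rule R1, and the payments from thin corners to squares. Omit the refunds and rules R3–R5.

We modify R1 in one situation. When $c$ is plain and lies on exactly three large faces, the pentagon does not claim the spare of $ac$. It finds the missing $1/2$ as follows.

- If $a'c$ is not a bridge, it uses $\beta(c)=1/2$.
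- If $a'c$ is a bridge and $b'a'$ is light, the corners opposite to the pentagon at $b$ and $b'$ are declared thin. Each pays it $1/2$, once, covering the two paths $b\,a\,c$ and $b'\,a'\,c$.
- If $a'c$ is a bridge and $a'$ is twisted, it takes the spare of $a'c$ at $c$.
- If $a'c$ is a bridge, $a'$ is plain and $b'a'$ is heavy, it uses $\beta(a')=1/2$ when $b'a'$ is not a bridge. When $b'a'$ is a bridge, it takes the spare of $b'a'$ at $a'$.

The newly claimed spares belong to bridges whose other end is a twisted vertex, so they differ from those claimed under R1. A spare claimed in the third case is not also claimed in the fourth, since only one corner at $c$ has two bridges.

Ordinary faces therefore still have weight at least 6, and the exceptional face has nonnegative weight. Every thin corner is owned by its face and has a neighbour whose opposite face is large. If that neighbour is bent, it has $\beta\ge1/2$ and does not pay under R1.

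**Special hexagons have weight at least 6.** There are two label patterns. For $x,y,z,\bar x,\bar y,\bar z$, all six edges are singular.

For $x,y,z,\bar y,\bar x,\bar z$, there are two straight corners and two sides of length 3. Each side has a singular middle edge. A side with a second heavy edge gives 2 from its edges, and its terms $\beta$ can pay for thin corners. Otherwise the side has a lone bridge and gives 2. If an end of this bridge has a large opposite face, it receives the spare, which pays for the adjacent thin corner. So the weight is at least 6.

**Every special face has weight at least 4.** Each straight corner keeps at least $1/2$, so $w(f)\ge S/2+D$. This leaves three cases.

- If $(S,D)=(2,2)$, the bent neighbours pay for the thin corners. Hence $w(f)\ge4$.
- If $(S,D)=(6,0)$, the claim is immediate when there are at most four thin corners. With five or more, some thin corner has a bent neighbour whose opposite face is large. That neighbour has weight at least 1.
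- If $(S,D)=(4,0)$, every unowned corner has weight at least 1. Pattern A has two unowned bent corners. Pattern B has four unowned corners. Pattern C has three unowned corners, at least one of them bent. In each case they add at least 2 to the bound $S/2=2$.

As in §2.1, the sum of $6-w(f)$ over the special faces considered is at least 12. Hexagons contribute at most 0, and every other special face contributes at most 2. So there are at least six special faces of length at least 7, and each contains a hub whose closed neighbourhood does not induce a wheel. ∎
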